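\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, tikz-cd, fullpage}
\usepackage{hyperref}

\title{A short construction of maximal Chow constant and cohomologically constant fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}
\newtheorem{Lprop}[Lthm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\tr}{\mathrm{tr}}
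\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dra}{\dashrightarrow}

\begin{document}
\maketitle

\section*{Introduction}

The maximal rationally connected fibration of Campana \cite{Campana92} and Koll\'ar, Miyaoka, and Mori \cite{KMM} collapses a variety as far as possible along rational curves. DeVleming and Stapleton \cite{DS} proved that a variety can likewise be collapsed as far as possible without changing its Chow group of 0-cycles, or without changing its holomorphic forms. The purpose of this paper is to give a short proof of their theorem, with one construction for both invariants.

Let $f\colon X\dra Y$ be a fibration (Def.~\ref{def:fibration}) between smooth complex projective varieties. Following \cite{DS}, call $f$ \textbf{Chow constant} when it induces an isomorphism on $\CH_0$, with integer coefficients, and \textbf{cohomologically constant} when it induces an isomorphism on every $H^{p,0}$.

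\begin{Lthm}[{\cite[Thm.~A]{DS}}]\label{main}
Let $X$ be a smooth complex projective variety. There is a Chow constant (resp. cohomologically constant) fibration
\[
\eta\colon X\dra Y
\]
with the following properties.
\begin{enumerate}
\item A fibration $\phi\colon X\dra Z$ is Chow constant (resp. cohomologically constant) if and only if $\eta=\psi\circ\phi$ for some rational map $\psi\colon Z\dra Y$. This determines $Y$ up to birational isomorphism.
\item The map $\eta$ is almost holomorphic: over some nonempty open set $U\subset Y$, the closures of the fibers avoid the indeterminacy locus and $\eta$ is proper.
\end{enumerate}
\end{Lthm}

Quotients of this kind are usually built by enlarging fibers. One joins subvarieties into chains until the dimension stabilizes, and then maps to a space of cycles; see \cite{Campana04}, \cite[\S IV.4]{Kollar}, or the note of Starr \cite{Starr}. The proof in \cite{DS} has two constructions in this spirit. For 0-cycles it uses a quotient due to Ro\u{\i}tman, obtained from the Chow variety and a Baire category argument, along with Ro\u{\i}tman's theorem on torsion \cite{Roitman}. For forms it uses a foliation suggested by Voisin, and joins families in the Hilbert scheme that are tangent to the foliation. Property (2) comes from a further argument, which shows that $Y$ would otherwise be uniruled.

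We instead construct the function field of the base directly. Let $K=\CC(X)$ and let $\xi\in X(\Kbar)$ be the generic point. Points of $X(\Kbar)$ spread out to morphisms $T\to X$, and we call two points \textbf{equivalent} if these morphisms induce the same map on 0-cycles (resp. on holomorphic forms); see Def.~\ref{def:equiv}. The key observation is the following.

\begin{Lprop}\label{key}
Among the algebraically closed fields $\CC\subset N\subset\Kbar$ such that $X(N)$ contains a point equivalent to $\xi$, there is one, $M$, which is contained in all the others.
\end{Lprop}

\noindent The proof takes a point of least transcendence degree and cuts with one hyperplane. We then set $\CC(Y)=M\cap K$. The maximality of $\eta$ and its almost holomorphicity are both direct applications of Proposition~\ref{key}, and a trace computation shows that $\eta$ is constant. No chains, foliations, Hilbert schemes, or countability arguments are needed, and the divisibility of Jacobians takes the place of the theorem on torsion. From \cite{DS} we use only definitions.

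Several of the ideas have precedents. The proof of Proposition~\ref{key} is a projective version of the Lascar--Pillay argument for weak elimination of imaginaries, in which free coordinates are specialized to constants (see \cite{Pillay}). Rovinsky \cite{Rovinsky} has studied the related correspondence between algebraically closed subfields and open subgroups of automorphism groups of fields. Cutting by ample divisors appears in \cite[Thm.~4.3]{DS}, where it is used to study $\dim Y$ once $Y$ has been constructed. The trace computation is standard, and versions of it appear in \cite[Prop.~1.9, Thm.~2.5]{DS}. Our divisibility lemma is a relative form of the classical fact that the group of 0-cycles of degree zero is divisible \cite[Lecture~1]{Bloch}.

In \S\ref{sec:equiv} we define equivalence of points and record its formal properties. In \S\ref{sec:field} we prove Proposition~\ref{key} and define $\eta$. In \S\ref{sec:max} we prove Theorem~\ref{main}. Appendix~\ref{appendix} contains the divisibility lemma, which is needed only for 0-cycles.

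Varieties are irreducible and defined over $\CC$. Subfields of $\Kbar$ are assumed to contain $\CC$. We freely use projective resolutions of singularities and of rational maps.

\section{Constant Fibrations and Equivalent Points}\label{sec:equiv}

In this section we set up notation that covers both cases of Theorem~\ref{main}. We then show that equivalence of points is preserved by specialization, and that it holds along the fibers of a constant fibration.

\begin{definition}\label{def:fibration}
A \textbf{fibration} is a dominant rational map $f\colon X\dra Y$ whose general fiber has irreducible closure. Equivalently, $\CC(Y)$ is algebraically closed in $\CC(X)$.
\end{definition}

Fix one of the two covariant functors
\[
A(T)=\CH_0(T)\qquad\text{or}\qquad A(T)=\bigoplus_{p\ge 0}H^{p,0}(T)^\vee
\]
on smooth projective varieties. If $f$ is a surjective morphism then $f_*$ is surjective, since points lift and the pullback of a nonzero form is nonzero. If $f$ is a birational morphism then $f_*$ is an isomorphism \cite[Ex.~16.1.11]{Fulton}, \cite[Ex.~II.8.8]{Hartshorne}. By resolving indeterminacy, every dominant rational map $f$ of smooth projective varieties therefore induces a surjection $f_*$, compatibly with composition.

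We call a fibration $f$ \textbf{constant} if $f_*$ is injective, and hence an isomorphism. For the first functor this means Chow constant, and for the second it means cohomologically constant.

Now fix a smooth projective variety $X\subset\PP^r$, with function field $K$ and generic point $\xi\in X(\Kbar)$. For a $\Kbar$-point $a$ of a variety, write $\CC(a)\subset\Kbar$ for the field generated by its affine coordinates. This is the function field of the closure of $a$. A \textbf{model} is a smooth projective variety $T$ together with a $\CC$-embedding $\CC(T)\subset\Kbar$. If $\CC(a)\subset\CC(T)$, then $a$ defines a rational map on $T$, which we also denote by $a$. Any finite set of $\Kbar$-points of projective varieties becomes a set of morphisms on a suitable model.

\begin{definition}\label{def:equiv}
Let $a,b\in X(\Kbar)$, and choose a model on which they are morphisms $a,b\colon T\to X$. We say $a$ and $b$ are \textbf{equivalent}, written $a\sim b$, if
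\[
a_*=b_*\colon A(T)\to A(X).
\]
\end{definition}

Any two models are dominated by a third, and surjective morphisms induce surjections on $A$. So the definition does not depend on $T$, and $\sim$ is an equivalence relation. It is preserved by automorphisms of $\Kbar$ over $\CC$, since these change only the embedding of $\CC(T)$.

\begin{lemma}\label{lem:specialize}
Suppose $a\sim b$, and let $W\subset X\times X$ be the closure of $(a,b)$. Then $a'\sim b'$ for every $(a',b')\in W(\Kbar)$.
\end{lemma}

\begin{proof}
A resolution $T\to W$ is a model on which $a$ and $b$ are the two projections to $X$. Lift $(a',b')$ to a point of $T(\Kbar)$, and realize that point as a morphism $h\colon T'\to T$ from a model. Then $a'=a\circ h$ and $b'=b\circ h$, so $a'_*=b'_*$.
\end{proof}

\begin{lemma}\label{lem:fibers}
Let $\phi\colon X\dra Z$ be a constant fibration, and let $\Gamma_\phi\subset X\times Z$ be the closure of its graph. If $(c,\phi(\xi))\in\Gamma_\phi(\Kbar)$, then $c\sim\xi$.
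\end{lemma}

\begin{proof}
Let $\Xbar\to\Gamma_\phi$ be a resolution, with projections $\pi\colon\Xbar\to X$ and $\overline{\phi}\colon\Xbar\to Z$. Lift $(c,\phi(\xi))$ and $(\xi,\phi(\xi))$ to $\Xbar(\Kbar)$, and realize the lifts as morphisms $a,b\colon T\to\Xbar$ from a model. Then $\overline{\phi}\circ a=\overline{\phi}\circ b$. As $\overline{\phi}_*$ is injective, $a_*=b_*$. Composing with $\pi_*$ gives $c\sim\xi$.
\end{proof}

\section{The Minimal Field of Definition}\label{sec:field}

In this section we construct the field $M$, and from it the fibration $\eta$. Choose $v\in X(\Kbar)$ such that $v\sim\xi$ and the closure $V\subset X$ of $v$ has the least possible dimension. Let $M$ be the algebraic closure of $\CC(v)$ in $\Kbar$.

\begin{proof}[Proof of Proposition~\ref{key}]
Let $N\subset\Kbar$ be algebraically closed, and let $c\in X(N)$ be equivalent to $\xi$. We must show that $v\in X(N)$. Let $W\subset X\times V$ be the closure of $(c,v)$, and consider its fiber over $c$:
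\[
W_c:=W\times_X\Spec(N)\subset V_N\subset\PP^r_N.
\]
This is a closed subscheme of $\PP^r_N$, and $v$ is one of its $\Kbar$-points.

Suppose that $\dim W_c>0$. Choose a hyperplane $\Lambda\subset\PP^r$, \emph{defined over $\CC$}, which does not contain $V$. Then $W_c$ meets $\Lambda_N$ in some $N$-point $v'$. Since $c\sim v$ and $(c,v')\in W(\Kbar)$, Lemma~\ref{lem:specialize} gives $v'\sim c\sim\xi$. But the closure of $v'$ lies in $V\cap\Lambda$, which contradicts the minimality of $\dim V$.

Thus $W_c$ is finite over $N$. As $N$ is algebraically closed, $v$ is an $N$-point, and $M\subset N$.
\end{proof}

Set $L:=M\cap K$. This field is algebraically closed in $K$, and it is finitely generated over $\CC$ because $K$ is.

\begin{definition}\label{def:eta}
Let $Y$ be a smooth projective variety with function field $L$. We define
\[
\eta\colon X\dra Y
\]
to be the fibration given by the inclusion $L\subset K$.
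\end{definition}

\begin{lemma}\label{lem:galois}
The minimal polynomial over $K$ of any element of $M$ has coefficients in $L$. In particular, $M$ is algebraic over $L$.
\end{lemma}

\begin{proof}
The group $\Gal(\Kbar/K)$ fixes $\xi$ and preserves $\sim$. It therefore permutes the fields $N$ in Proposition~\ref{key}, and so it preserves the smallest one. Hence all roots of the minimal polynomial lie in $M$, and its coefficients lie in $M\cap K$.
\end{proof}

\begin{example}
If $X\to\Spec(\CC)$ is constant, then $\xi$ is equivalent to every point of $X(\CC)$. So $M=\CC$ and $Y$ is a point. At the other extreme, suppose that we are in the cohomological case and that $X$ carries a nonzero form $\omega$ of top degree. Then $v^*\omega=\xi^*\omega\ne0$ forces $V=X$. So $M=\Kbar$ and $\eta$ is birational.
\end{example}

\section{Maximal Constant Fibrations}\label{sec:max}

In this section we show that $\eta$ is constant, maximal, and almost holomorphic. We begin by recalling two standard operations.

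Let $g\colon Y'\to Y$ be a generically finite surjective morphism of smooth projective varieties. Over the open set where $g$ is finite \'etale, let $t_1,\dots,t_m$ denote its local analytic inverses. There are homomorphisms
\[
g^*\colon\CH_0(Y)\to\CH_0(Y')\qquad\text{and}\qquad\tr_g\colon H^{p,0}(Y')\to H^{p,0}(Y)
\]
which on this open set are given by $g^*[y]=\sum_i[t_i(y)]$ and $\tr_g(\alpha)=\sum_i t_i^*\alpha$. The first is the usual pullback \cite[\S8.1]{Fulton}. The second is the direct image of currents, which is $\overline{\partial}$-closed of type $(p,0)$ and hence a holomorphic form.

\begin{proposition}\label{prop:constant}
The fibration $\eta$ is constant.
\end{proposition}

\begin{proof}
Let $L':=L\cdot\CC(v)\subset M$. By Lemma~\ref{lem:galois} this is a finite extension of $L$, say of degree $m$. By the same lemma, a primitive element of $L'/L$ also has degree $m$ over $K$, so $KL'=K\otimes_LL'$. Choose models $Y'$ of $L'$ and $T$ of $KL'$ so that the solid arrows below are morphisms:
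\[
\begin{tikzcd}
T\arrow[r,"q"]\arrow[d,swap,"u"]&Y'\arrow[r,"v"]\arrow[d,"g"]&X\\
X\arrow[r,dashed,"\eta"]&Y.&
\end{tikzcd}
\]
Here $u$ realizes $\xi$, so the relation $\xi\sim v$ says that $u_*=v_*q_*$.

Since $KL'=K\otimes_LL'$, there is a dense open set $X^\circ\subset X$ such that $\eta$ maps $X^\circ$ into the open set over which $g$ is finite \'etale, and $u^{-1}(X^\circ)=X^\circ\times_YY'$. The local inverses $s_1,\dots,s_m$ of $u$ over $X^\circ$ can then be numbered so that $q\circ s_i=t_i\circ\eta$.

In the cohomological case, every $\omega\in H^{p,0}(X)$ satisfies $u^*\omega=q^*v^*\omega$. On $X^\circ$, and hence on $X$, we get
\[
m\,\omega=\sum_i s_i^*u^*\omega=\sum_i\eta^*t_i^*v^*\omega=\eta^*\tr_g(v^*\omega).
\]
So $\eta^*$ is surjective, which means that $\eta_*$ is injective.

In the Chow case, every closed point $x\in X^\circ$ satisfies
\[
m\,[x]=\sum_i u_*[s_i(x)]=\sum_i v_*[t_i(\eta(x))]=v_*g^*\eta_*[x].
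\]
The points of a dense open set generate $\CH_0(X)$, so $\ker(\eta_*)$ is killed by $m$. A resolution $\Xbar\to Y$ of $\eta$ has connected fibers, by Stein factorization and the normality of $Y$. By Lemma~\ref{lem:divisible}, $\ker(\eta_*)$ is therefore divisible. A divisible group killed by $m$ is zero.
\end{proof}

\begin{proposition}\label{prop:universal}
A fibration $\phi\colon X\dra Z$ is constant if and only if $\eta$ factors through $\phi$.
\end{proposition}

\begin{proof}
If $\eta=\psi\circ\phi$, then $\psi_*\phi_*=\eta_*$ is injective by Proposition~\ref{prop:constant}. So $\phi_*$ is injective.

Conversely, suppose that $\phi$ is constant, and let $N$ be the algebraic closure of $\CC(Z)$ in $\Kbar$. As $\Gamma_\phi\to Z$ is surjective, the point $\phi(\xi)\in Z(N)$ lifts to a point $(c,\phi(\xi))\in\Gamma_\phi(N)$. Lemma~\ref{lem:fibers} gives $c\sim\xi$, so $M\subset N$ by Proposition~\ref{key}. Hence
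\[
\CC(Y)=M\cap K\subset N\cap K=\CC(Z),
\]
where the last equality holds because $\phi$ is a fibration. This inclusion defines $\psi$.
\end{proof}

Two constant fibrations with this universal property factor through each other, so they define the same subfield of $K$. This proves Theorem~\ref{main}(1).

\begin{proposition}\label{prop:almost}
The fibration $\eta$ is almost holomorphic.
\end{proposition}

\begin{proof}
Let $\pr_X$ and $\pr_Y$ be the projections from $\Gamma_\eta\subset X\times Y$, and let $E\subset\Gamma_\eta$ be the union of the positive dimensional fibers of $\pr_X$. This is a closed set. By Zariski's main theorem, the fibers of $\pr_X$ are connected, and $\pr_X$ is an isomorphism over $X\setminus\pr_X(E)$. In particular $E$ is covered by curves contracted by $\pr_X$, so each irreducible component $E_0\subset E$ satisfies
\[
\dim\pr_X(E_0)<\dim E_0.
\]

Suppose that some $E_0$ dominates $Y$. Since $\dim E_0\le\dim X$, we can embed $\CC(E_0)$ in $\Kbar$ over $L$. The generic point of $E_0$ then becomes a point $(c,\eta(\xi))\in\Gamma_\eta(\Kbar)$, and $\CC(E_0)=\CC(c)\cdot L$. By Proposition~\ref{prop:constant} and Lemma~\ref{lem:fibers}, $c\sim\xi$. So Proposition~\ref{key} shows that $M$, and with it $L$, lies in the algebraic closure of $\CC(c)$. Thus $\CC(E_0)$ is algebraic over $\CC(c)=\CC(\pr_X(E_0))$, which contradicts the inequality above.

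Hence $U:=Y\setminus\pr_Y(E)$ is a nonempty open set. The map $\pr_X$ identifies $\pr_Y^{-1}(U)$ with an open subset of $X\setminus\pr_X(E)$, and on this subset $\eta$ is the proper morphism $\pr_Y^{-1}(U)\to U$. Its fibers are complete, so they are closed in $X$ and avoid the indeterminacy locus.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\appendix

\section{}\label{appendix}

In this appendix we prove the divisibility statement used in Proposition~\ref{prop:constant}. We use the description of rational equivalence by symmetric products \cite[Ex.~1.6.3]{Fulton}. It says that effective 0-cycles $\alpha$ and $\beta$ on a projective variety $Y$ are rationally equivalent if and only if, for some $n$ and some effective 0-cycle $\gamma$, there is a morphism $\PP^1\to\Sym^n(Y)$ whose image contains $\alpha+\gamma$ and $\beta+\gamma$.

\begin{lemma}\label{lem:divisible}
Let $f\colon X\to Y$ be a surjective morphism of projective varieties with connected fibers. Then the kernel of $f_*\colon\CH_0(X)\to\CH_0(Y)$ is divisible.
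\end{lemma}

\begin{proof}
Write an element of the kernel as $[\alpha]-[\beta]$ with $\alpha$ and $\beta$ effective. Apply the description above to $f_*\alpha$ and $f_*\beta$, and add a lift of $\gamma$ to both $\alpha$ and $\beta$. We may then assume that $f_*\alpha$ and $f_*\beta$ lie on the image $R$ of a morphism $\PP^1\to\Sym^n(Y)$. All points of $R$ have the same class in $\CH_0(Y)$.

The map $F\colon\Sym^n(X)\to\Sym^n(Y)$ is proper and surjective. Its fibers are images of products of fibers of $f$, so they are connected. Hence $F^{-1}(R)$ is a connected projective set, and $\alpha$ and $\beta$ are joined in it by a chain of irreducible curves. A sum of divisible subgroups is divisible. So it suffices to show that if $\alpha'$ and $\beta'$ lie on one such curve, then $[\alpha']-[\beta']$ lies in a divisible subgroup of $\ker(f_*)$.

Since $X^n\to\Sym^n(X)$ is finite and surjective, this curve is the image of a smooth projective curve $C$ under a map $t\mapsto h_1(t)+\dots+h_n(t)$, where the $h_i\colon C\to X$ are morphisms. Set
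\[
h:=\sum_i(h_i)_*\colon\CH_0(C)\to\CH_0(X).
\]
The curve lies over $R$, so $f_*h[t]$ is independent of $t\in C$. Thus $h(\Pic^0(C))$ is a subgroup of $\ker(f_*)$. It contains $[\alpha']-[\beta']$, and it is divisible because $\Pic^0(C)$ is a complex torus.
\end{proof}

\end{document}
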